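\documentclass[reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\amod}{\mA\text{-}\mathrm{mod}}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bimodal Parametric Plane Curve Singularities]{Classification of Bimodal Parametric Plane Curve Singularities in Arbitrary Characteristic}
\author{Claude}
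\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2023 Binyamin, Greuel, Mehmood and Pfister gave lists of unimodal plane branches in positive characteristic. We determine all plane branches of left-right modality at most two, together with their modality, over an algebraically closed field of any characteristic $p$, including $p=2$ and $p=3$. This adds the bimodal case and corrects the unimodal lists. We also compute the modality, however large, of every branch of multiplicity three if $p\neq3$, and of every branch of multiplicity four if $p\neq2,3$. In particular, the modality of $(t^3,t^k)$ is unbounded for $0<p\ne3$: it grows like $(p-1)k/3p^2$. The proofs use no computer calculations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Preliminaries}

Arnold's modality counts the parameters needed to describe the small deformations of a singularity, and classifications usually proceed by increasing modality. For parameterized plane branches over $\mathbb C$, the simple ones were found by Bruce and Gaffney \cite{BG} and the unimodal ones by Ishikawa and Janeczko \cite{IJ}, see also \cite{MP}. Continuing the work of Zariski \cite{Z}, Hefez and Hernandes classified the complex branches with a given semigroup \cite{HH1}, with explicit lists up to multiplicity four \cite{HH2}. The generic number of moduli was computed by Delorme \cite{De} and Genzmer \cite{Ge}. Unimodal space branches in characteristic $0$ are treated in \cite{GMP}.

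In positive characteristic, lists of simple plane branches were given by Nguyen \cite{N1} and by Mehmood and Pfister \cite{MP1}. The closest earlier work is that of Binyamin, Greuel, Mehmood and Pfister \cite{BGMP}, whose main theorem gives lists of unimodal plane branches. We know of no such list for modality two.

In this paper we classify the simple, unimodal and bimodal plane branches in every characteristic (Theorem \ref{thm.main}). The unimodal part differs from \cite{BGMP}, as explained in Remark \ref{rem.diff}. We also give closed formulas for the modality in multiplicities three and four (Theorems \ref{thm.3} and \ref{thm.4}). The main tools are
\begin{itemize}
\item a lower bound for the number of moduli by counting weighted jets (Lemma \ref{lem.low}),
\item an upper bound that only needs the linear part of a matrix of Kodaira--Spencer type, in the spirit of \cite{De} and \cite{LP} (Proposition \ref{prop.N}),
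\item a description of the branches of multiplicity three and modality $\geq r$ by jets of a determinantal variety.
\end{itemize}
Our tables describe the classes by the semigroup and by explicit conditions on coefficients. We do not reduce each family to the least number of parameters. Outside the range of Theorems \ref{thm.3} and \ref{thm.4} we do not determine modalities greater than two.

Throughout, $K$ is algebraically closed of characteristic $p\geq0$, and $p=0$ divides no positive integer. We put $D=t\,d/dt$.

\begin{defn}
A {\em branch} is a pair $\psi=(x,y)=(\sum x_jt^j,\sum y_jt^j)\in tK[[t]]^2$ such that $R=K[[x,y]]$ has finite codimension $\delta$ in $K[[t]]$. Its semigroup is $\Gamma=\ord(R\setminus 0)$. A singular branch has {\em type} $(n,m)$ if $n$ is its multiplicity and $m$ is the least element of $\Gamma$ not divisible by $n$. The group $\mA$ acts by coordinate changes in $t$ (right) and in $x,y$ (left).
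\end{defn}

We choose coordinates with $\ord x=n$ and $\ord y=m$. Recall that $2\delta\geq(n-1)(m-1)$, with equality if $\Gamma=\sg{n,m}$. By finite determinacy and the semicontinuity of $\delta$ we may, and always do, work with jets of sufficiently high order \cite[Section 2]{BGMP}.

\begin{defn}[cf.\ \cite{GN}, \cite{BGMP}]
For a constructible set $S$ of branches, the {\em number of moduli} $\nu(S)$ is the largest dimension of the images of $S$ in the quotients of a Rosenlicht stratification. The {\em modality} $\amod(\psi)$ is $\nu(U)$ for a small neighbourhood $U$ of $\psi$. An irreducible set $S$ {\em carries $r$ moduli} if $\nu\geq r$ on each non-empty open subset. We say that $\psi$ {\em deforms to} $S$ if it lies in the closure of $\mA\cdot S$.
\end{defn}

If $\psi$ deforms to a set carrying $r$ moduli, then $\amod(\psi)\geq r$. Branches of multiplicity $\leq2$ form finitely many classes for each $\delta$ \cite{GK}, so they are simple and never contribute moduli.

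\section{Bounds for the Modality}\label{sec.bounds}

Let $n<m$ and $n\nmid m$, and give $x,y$ the weights $n,m$. Let $X_{n,m}=\{\ord x=n,\ \ord y=m\}$. Let $H_{n,m}\subset\mA$ be the subgroup whose left part preserves the weight filtration. Every equivalence between branches in $X_{n,m}$ belongs to $H_{n,m}$, because the monomials of weight $<m$ are powers of $x$. The terms $t^{n+w}$ of $x$ and $t^{m+w}$ of $y$ are said to have {\em weight} $w$. The {\em $W$-jet} of a branch consists of its terms of weight $\leq W$.

For upper bounds, let a group $H$ act by equivalences on a smooth irreducible variety $X$ of branches or of equations. Let $V\subset X$ be smooth and irreducible, and let $c(v)$ be the codimension of $Hv$ in $X$. For a constructible set $S\subset V$ put
$$e(S)=\max_j\big(j-\codim_V\{v\in S\mid c(v)\geq j\}\big).$$
The value of $e$ on a finite union is the maximum of its values on the pieces.

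\begin{lem}\label{lem.up}
If $S$ is open in the intersection of $V$ with an invariant constructible set, then $\nu(S)\leq e(S)$.
\end{lem}
\begin{proof}
As $X$ is smooth, each component of $Hv\cap V$ has codimension at most $c(v)$ in $V$. Apply the theorem on fibre dimensions to the sets $\{v\in S\mid c(v)=j\}$.
\end{proof}

In any characteristic, $c(v)$ is at most the codimension of the image of the Lie algebra of $H$.

\begin{lem}\label{lem.lin}
Let $M$ be a polynomial matrix on $K^N$ with $M(0)=0$ and linear part $L$. Assume that $\rk M$ is invariant under a $K^*$-action with positive weights. Then $\dim\{\rk M\leq\rho\}\leq\dim\{\rk L\leq\rho\}$ for all $\rho$.
\end{lem}
\begin{proof}
Every component of the first set contains $0$. Its tangent cone at $0$ lies in the second set, since a minor of $L$ is either zero or the initial form of the corresponding minor of $M$.
\end{proof}

For lower bounds fix $W$. Call $j\in[1,W]$ {\em inert} for $\psi\in X_{n,m}$ if for each $\alpha\in K$ there is $\varphi=t(1+\alpha t^j+\dots)$ such that the $W$-jets of $\psi\circ\varphi$ and $\psi$ are left equivalent.

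\begin{lem}\label{lem.low}
Let $Z\subset X_{n,m}$ be irreducible and invariant, of codimension $\leq\kappa$. If its general member has semigroup $\Gamma$ and $s$ inert weights, then $Z$ carries
$$W+1-\kappa+s-\#(\Gamma\cap[n,n+W])-\#(\Gamma\cap[m,m+W])$$
moduli.
\end{lem}
\begin{proof}
The $W$-jets of $Z$ form a set of dimension $\geq2(W+1)-\kappa$. The dimension of a left orbit is at most the sum of the two cardinalities. The right group permutes the left orbits through a quotient of dimension $W+1$, with stabilizer of dimension $\geq s$.
\end{proof}

\begin{cor}\label{cor.low}
In the following cases every branch with $\ord x\geq n$ and $\ord y\geq m$ has modality $\geq r$.
$$\begin{array}{c|ccccccc}
(n,m)&(4,4q+1)&(5,6)&(5,9)&(6,7)&(5,11)&(6,9)&(7,8)\\\hline
r&q-1&1&2&2&3&3&3\\
W&4q-2&3&8&4&8&8&5
\end{array}$$
$$\begin{array}{c|cccccc}
(n,m)&(4,4q+3)&(5,6)&(6,7)&(3,7)&(4,5)&(4,9)\\\hline
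p&p\mid m&5&2,3&3&2&2\\
r&q&2&3&1&1&2\\
W&4q-1&4&5&2&3&3
\end{array}$$
\end{cor}
\begin{proof}
Apply Lemma \ref{lem.low} to $Z=X_{n,m}$ with the indicated $W$. In the second table $W$ is inert. Indeed, $t\mapsto t(1+\alpha t^W)$ adds $(n\alpha t^{n+W},m\alpha t^{m+W})$, and each entry vanishes or has order in $\Gamma$.
\end{proof}

\begin{lem}\label{lem.adj}
Let $\psi$ have type $(n,m)$, and let $\psi'$ be a sufficiently near branch, of type $(n',m')$.
\begin{enumerate}
\item We have $\#(\Gamma'\cap[0,N))\geq\#(\Gamma\cap[0,N))$ for all $N$. Hence $\delta'\leq\delta$, and $(n',m')\leq(n,m)$ lexicographically.
\item If $n=4$ and $n'=3$, then $m'\leq 3m/2+4$. Moreover $m'<13$ if $m\leq7$, and $m'\leq5$ if $m=5$.
\item If $(n,m)=(6,8)$, then $m'\leq9$ for $n'=5$, and $m'\leq22$ for $n'=3$.
\item If $p\neq2$, $n\in\{5,6\}$, $m=8$ and $n'=4$, then $m'\leq n+4$.
\item If $p=3$, $n=5$, $m\leq8$ and $n'=3$, then $m'<13$.
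\end{enumerate}
\end{lem}
\begin{proof}
The cardinality in (1) is the rank of the monomials in $x,y$ modulo $t^N$, so it is lower semicontinuous. For (2) take $N=m'$, which gives $m'/4+(m'-m)/4\leq(m'+2)/3$, and then $N=13$ and $N=6$. For (3) take $N=15$ and $N=m'$, noting that $\Gamma$ contains all even numbers except $2,4,10$.

If (4) fails, there is a family over $K[[s]]$ with special fibre $\psi$ whose generic fibre has $\ord x=4$ and $y\equiv cx+dx^2 \bmod t^{n+5}$, where $c,d\in K((s))$. The coefficient of $t^n$ gives $c\in sK[[s]]$. Hence $dx^2$ is integral modulo $t^{n+5}$, and its leading coefficient is a unit. Taking a square root shows that $x_n/x_4$ is integral. This is absurd, because $x_n$ is a unit and $x_4$ is not.

If (5) fails, we get similarly $\ord x=3$ and $y\equiv cx+dx^2+d't^9\bmod t^{12}$. The coefficient of $t^5$ gives $c\in sK[[s]]$, and that of $t^{10}$ gives $d\in K[[s]]$. Then $m\geq9$, a contradiction.
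\end{proof}

\begin{rem}
By (1), the least integer at which $\Gamma$ and $\Gamma'$ differ lies in $\Gamma'$. So the semigroup is lexicographically semicontinuous for any number of generators, a question raised in \cite[Section 2]{BGMP}.
\end{rem}

\section{Methods of proof and overview of results}\label{sec.meth}

Let $\Gamma=\sg{n,m}$. Put $(a,b)=(n,m)$ if $p\nmid n$, and $(a,b)=(m,n)$ otherwise. Let $X,Y$ be the coordinate functions of orders $a,b$. Define
$$\begin{array}{lll}
F=\{w>0\mid w+a\notin\Gamma,\ w+b\notin\Gamma\},&\Delta=\Gamma&\text{if }p\nmid b,\\[2pt]
F=\{w>0\mid w+b\notin\Gamma\},&\Delta=\{\gamma\geq0\mid\gamma+a\in\Gamma\}&\text{if }p\mid b.
\end{array}$$
Following \cite{Z} and \cite{BGMP}, we consider the space $V\cong K^F$ of {\em short parameterizations}
\begin{equation}\label{eq.short}
X=t^a,\qquad Y=t^bu,\qquad u=1+\sum_{w\in F}g_wt^w .
\end{equation}
Every orbit in $X_{n,m}$ meets $V$. Indeed, we first achieve $X=t^a$. A term of weight $w\notin F$ is then removed by adding a multiple of a monomial to $Y$, or by adding one to $X$ and restoring $X=t^a$. Terms of lower weight are not changed.

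Put $\theta=Du/u$. The map $(\xi,\eta)\mapsto\eta/Y-(b+\theta)\xi/(aX)$ identifies the tangent space of $X_{n,m}$, modulo the right action, with $K[[t]]$. The image $T$ of the Lie algebra is spanned by
\begin{equation}\label{eq.T}
M/Y\quad(\text{weight of }M\geq b),\qquad (b+\theta)M/X\quad(\text{weight of }M\geq a),
\end{equation}
where $M$ denotes a monomial in $x,y$. It contains elements of all orders $w\notin F$. So $V$ is transversal to the orbits and $H_{n,m}\times V\to X_{n,m}$ is smooth. In particular $c(v)=\dim V-\dim(Hv\cap V)$, and $H\cdot V'$ has codimension at most $\codim_VV'$ for $V'\subset V$.

For a monomial $M$ of weight $\gamma>0$, the {\em Euler substitution} $\varphi=t(1+\alpha M)$ gives
$$X\circ\varphi=X(1+\alpha M)^a,\qquad Y\circ\varphi=Y(1+\alpha M)^b\,u(\varphi)/u(t).$$
Thus $\gamma$ is inert if $u(\varphi)\equiv u(t)\bmod t^{W+1}$ for all $\alpha$.

For $\ell\in F$ prime to $p$, and for $\ell=\infty$, let
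$$S_\ell=\{g\in V\mid \ord\theta=\ell\},\qquad N_\ell=\{w\in F\mid (w>\ell\text{ or }p\mid w)\text{ and } w\notin\ell+\Delta\}.$$
Put $\theta_w=wg_w$, and $Q_w=\sum_{\gamma\in\Delta}z_\gamma\theta_{w-\gamma}$ for $w\in F$, with new variables $z_\gamma$. On $S_\ell$ normalize $\theta_\ell=1$, and solve $Q_{\ell+\gamma}=0$ for $z_\gamma$ whenever $\ell+\gamma\in F$. Substituting gives polynomials $\bar Q_w$ for $w\in N_\ell$. Let $\kappa_\ell$ be the codimension of their zero set, with $\kappa_\infty=0$.

\begin{prop}\label{prop.N}
We have $e(S_\ell)\leq|N_\ell|$, and $e(\bigcup_{\ell\geq\ell_0}S_\ell)\leq\max_{\ell\geq\ell_0}(|N_\ell|-\kappa_\ell)$ for every $\ell_0$.
\end{prop}
\begin{proof}
For $\gamma\in\Delta$ the space $T$ contains an element $t^\gamma u^j\theta$, namely $M\theta$ if $p\nmid b$ and $M\theta/X$ if $p\mid b$. Reduce it by the elements \eqref{eq.T} of orders $w\notin F$. We obtain a matrix with rows $\gamma\in\Delta$ and columns $w\in F$, and $c$ is at most $|F|$ minus its rank. The entry $(\gamma,w)$ is weighted homogeneous of weight $w-\gamma$, with linear part $\theta_{w-\gamma}$.

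On $S_\ell$ the rows with $\ell+\gamma\in F$ are in echelon form, and their number is $\dim S_\ell-|N_\ell|$. This gives the first bound. The union in the second bound is a linear space, so by Lemma \ref{lem.lin} we may pass to the linear part $L$. On $S_\ell$, the maximum of $\dim\{\rk L\leq\rho\}-\rho$ is the dimension of $\{(g,z)\mid Q_w=0 \text{ for all }w\}$ minus the number of variables $z_\gamma$. This equals $|N_\ell|-\kappa_\ell$.
\end{proof}

We now state the results. For even $M$ let
$$\ell_p(M)=\min\{\ell>0\text{ odd}\mid p\text{ divides }\ell(M+\ell)\},\qquad\ell_0(M)=\infty.$$
For $p=3$ and $\Gamma=\sg{3,k}$, let $y^3+Ay^2+By+C$ with $A,B,C\in K[[x]]$ be the equation of the branch. With orders and derivatives taken with respect to $x$, put
\begin{equation}\label{eq.inv}
\begin{gathered}
\alpha=\ord A,\qquad\beta=\ord B,\qquad \ell=\min(3\alpha-k,\ 3\beta-2k),\\
\Omega=A'B^2+ABB'+A^2C',\qquad\omega=\ord\Omega-k+1 .
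\end{gathered}
\end{equation}

\begin{thm}\label{thm.main}
A branch of multiplicity $\geq3$ has modality $\leq2$ if and only if it is assigned a modality $\leq 2$ in
\begin{enumerate}
\item Table \ref{tab.5}, if $p=0$ or $p\geq5$,
\item Table \ref{tab.3}, if $p=3$,
\item Table \ref{tab.2}, if $p=2$.
\end{enumerate}
The assigned value is its modality. The $g_w$ are the coefficients of any short parameterization \eqref{eq.short} of the branch.
\end{thm}

\begin{table}[h!]
\caption{$p=0$ or $p\geq5$ ($\ell$ odd)}\label{tab.5}
\begin{tabular}{|l|l|}\hline
Semigroup&Modality\\\hline
$\sg{3,k}$&$0$ if $p=0$; otherwise given by Theorem \ref{thm.3}\\\hline
$\sg{4,5}$&$0$\\
$\sg{4,6,12+\ell}$&$0$ if $\ell<\ell_p(12)$; otherwise $1$\\
$\sg{4,7}$&$0$ if $p\neq7,13$; otherwise $1$\\
$\sg{4,9}$&$1$\\
$\sg{4,10,20+\ell}$&$1$ if $\ell<\ell_p(20)$; otherwise $2$\\
$\sg{4,11}$&$1$ if $p\neq7,11$; otherwise $2$\\
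$\sg{4,13}$&$2$\\
$\sg{4,14,28+\ell}$&$2$ if $\ell<\ell_p(28)$\\
$\sg{4,15}$&$2$ if $p\neq5,29$\\\hline
$\sg{5,6},\ \sg{5,7},\ \sg{5,8}$&$1$ if $p\neq5$; otherwise $2$\\
$\sg{5,9},\ \sg{6,7}$&$2$\\
$\sg{6,8,24+\ell}$&$2$ if $\ell<\ell_p(24)$\\\hline
\end{tabular}
\end{table}

\begin{table}[h!]
\caption{$p=3$}\label{tab.3}
\begin{tabular}{|l|l|}\hline
Semigroup&Modality\\\hline
$\sg{3,4},\ \sg{3,5},\ \sg{4,5}$&$0$\\
$\sg{3,k}$, $k\geq7$, with \eqref{eq.inv}&$1$ if $k\leq11$ or $\alpha\leq5$; otherwise\\
&$2$ if $k\leq14$, or $\alpha\leq8$, or ($\ell\leq2$ and $\min(k,\omega)\leq20$)\\\hline
$\sg{4,6,j}$ (all $j$), $\sg{4,7}$&$1$\\
$\sg{4,9}$&$1$ if $(g_1,g_2,g_5)\neq0$; otherwise $2$\\
$\sg{4,10,j}$ (all $j$), $\sg{4,11}$&$2$\\
$\sg{4,13},\ \sg{4,14,29}$&$2$\\\hline
$\sg{5,6},\ \sg{5,7}$&$1$\\
$\sg{5,8}$&$1$ if $(g_1,g_4)\neq0$; otherwise $2$\\
$\sg{5,9}$&$2$ if $g_4\neq g_2^2$\\\hline
\end{tabular}
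\end{table}

\begin{table}[h!]
\caption{$p=2$}\label{tab.2}
\begin{tabular}{|l|l|}\hline
Type&Modality\\\hline
$(3,k)$&given by Theorem \ref{thm.3}\\\hline
$(4,5)$&$1$\\
$(4,6),\ (4,7)$&$1$ if $x_5\neq0$; \ $2$ if $x_5=0$ and $x_7y_9\neq x_9y_7$\\
$(4,9)$&$2$ if $(x_5,x_7)\neq0$\\
$(4,10),\ (4,11)$&$2$ if $x_5y_{11}\neq0$\\\hline
$(5,6)$&$1$\\
$(5,7)$&$1$ if $g_1\neq0$; otherwise $2$\\
$(5,8)$&$2$ if $(g_1,g_3)\neq0$\\
$(5,9)$&$2$\\\hline
\end{tabular}
\end{table}

For $0<p\neq3$ and $r\geq1$ put
$$i_r=p(r-1)+\Big\lceil\frac{pr}{p-1}\Big\rceil,\quad
k_r=\begin{cases}p+3i_r&\text{if }p-1\mid r,\\p+3i_r+3&\text{otherwise,}\end{cases}\quad
l_r=\begin{cases}k_r-4&\text{if }p=2,\ r\geq2,\\k_r+p&\text{otherwise.}\end{cases}$$
For $p\geq5$ the first values of $k_r$ are $p+9$, $4p+12$, $7p+15$. For $p=2$ the first pairs $(k_r,l_r)$ are $(8,10)$, $(20,16)$, $(32,28)$.

\begin{thm}\label{thm.3}
Let $0<p\neq3$. Write a branch with semigroup $\sg{3,k}$ as $\psi=(t^3,t^k+\sum b_jt^j)$, summed over $j>k$ with $j\equiv-k\bmod3$. Let $l\leq\infty$ be the least $j$ with $b_j\neq0$ and $j\not\equiv k\bmod p$. Put $(e_1,e_2)=(k,l)$ if $k\equiv p\bmod 3$, and $(e_1,e_2)=(l,k)$ otherwise. Then $\amod(\psi)\geq r$ if and only if
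\begin{equation}\label{eq.crit}
e_1\geq k_r,\qquad e_2\geq l_r,\qquad\Big\lfloor\frac{e_1-k_r}{3p}\Big\rfloor+\Big\lfloor\frac{e_2-l_r}{3p}\Big\rfloor\geq r-1 .
\end{equation}
In particular $\amod(t^3,t^k)=(p-1)k/3p^2+O(1)$.
\end{thm}

\begin{thm}\label{thm.4}
Let $p\neq2,3$, let $\psi$ have type $(4,m)$, and put $q=\lfloor m/4\rfloor$. Then $\amod(\psi)=q$ in the following cases, and $\amod(\psi)=q-1$ in all others.
\begin{enumerate}
\item $m$ is even and $\Gamma=\sg{4,m,2m+\ell}$ with $\ell\geq\ell_p(2m)$.
\item $m\equiv3\bmod4$ and $p\mid m(2m-1)$.
\item $p=5$, $m\equiv5\bmod20$, $m>5$ and $g_1=g_2=g_6=0$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem.diff}
These results disagree with \cite[Theorem 3.5]{BGMP} (we refer to the arXiv version). There, all branches of multiplicity three are at most unimodal if $p\neq3$. The reduction in \cite[Lemma 4.1]{BGMP} assumes that a certain coefficient is non-zero, and further moduli appear where it vanishes. For example, $(t^3,t^{16}+t^{20}+at^{26}+bt^{29})$ has two moduli for $p=2$.

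There are other differences. The semigroup $\sg{4,7}$ is unimodal for $p=7,13$. For $p=7$, the semigroup $\sg{4,11}$ is bimodal and $\sg{5,7}$ is unimodal. For $p=3$, the semigroup $\sg{3,5}$ is simple, in accordance with \cite{GK}, and $\sg{3,7}$ is unimodal. The boundary of the simple branches also differs from the one in \cite{N1} and the one recalled in \cite{BGMP}. Our proofs use none of these earlier lists.
\end{rem}

\section{Classification in characteristic $\geq5$}

This section also covers $p=0$ and, where stated, $p=2$ or $p=3$.

\subsection{Multiplicity 3}
Let $p\neq3$. Here $F=\{0<w<N\mid w\equiv k\bmod3\}$, where $N=k$ if $p\mid k$ and $N=k-3$ otherwise. For $p=0$ all $N_\ell$ are empty, so all branches are simple. Let $p>0$, write $u=1+h$, and let $w_p$ be the largest power of $p$ dividing $w$.

\begin{lem}\label{lem.orb}
The classes in $V$ are the orbits of the action $h\mapsto h\circ\varphi\bmod t^N$ of the group of all $\varphi\in tK[[t^3]]^*$. The set of $h$ whose orbit has dimension $\leq J$ is the linear space $V_J$ spanned by the $t^w$, $w\in F$, with $N-w\leq3Jw_p$.
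\end{lem}
\begin{proof}
We have $R=K[[x]]+K[[x]]y+t^{2k-2}K[[t]]$. If $\varphi$ maps the ring of $h^*$ onto $R$, then $\varphi^3\in R$. Hence $\varphi=\varphi_0\cdot(1+O(t^{k-3}))$ with $\varphi_0\in tK[[t^3]]^*$. Modulo $t^{\min(k+N,2k-2)}$ we may replace $\varphi$ by $\varphi_0$ in $\varphi^k(1+h^*\circ\varphi)\in R$. This gives $h^*\circ\varphi_0\equiv h\bmod t^N$. The converse is clear.

Put $\mu_j=\min\{w+3jw_p\mid g_w\neq0\}$, which increases with $j$. For $\varphi=t(1+\alpha t^{3j}+\dots)$ with $j\geq1$, the series $h\circ\varphi-h$ has order $\geq\mu_j$. Its coefficient of $t^{\mu_j}$ is a non-zero additive polynomial in $\alpha$. Together with the scalings of $t$, this shows that the orbit has dimension $\#\{j\geq0\mid\mu_j<N\}$. (For the right classification of series without truncation, compare \cite{N2}.)
\end{proof}

For $J\leq|F|$ put $\nu_J=\dim V_J-J=\#\{w\in F\mid3J<N-w\leq3Jw_p\}$. Only multiples of $p$ are counted. Let $w_1\in\{p,2p\}$ be congruent to $k$ modulo $3$, and put $i=(N-w_1)/3$. Since $p\mid i_r$ exactly when $p-1\mid r$, the inequality $i\geq i_r$ is equivalent to $k\geq k_r+w_1-p$.

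\begin{lem}\label{lem.count}
If $\nu_J\geq r\geq1$, then $k\geq k_r$ if $w_1=p$, and $k\geq l_r$ if $w_1=2p$.
\end{lem}
\begin{proof}
Let $J_1=\lceil i/p\rceil$ and $\mu=\lceil(i-J_1)/p\rceil$. Then $\mu\geq r$ is equivalent to $i\geq i_r$. For $J\geq J_1$ we have $\nu_J\leq\nu_{J_1}=\mu$.

Let $J=J_1-s$ with $s\geq1$. The condition $3J<N-w$ admits at most $\lceil s/p\rceil$ further multiples of $p$. The condition $N-w\leq3Jw_p$ excludes each of the $s$ smallest multiples of $p$ in $F$, unless it is divisible by $p^2$. If $p^2\nmid w_1$, there are at most $\lceil(s-1)/p\rceil$ such exceptions. As $\lceil s/p\rceil+\lceil(s-1)/p\rceil\leq s$, we get $\nu_J\leq\mu$.

The remaining case is $p=2$, $w_1=4$. Then $N$ and $i$ are even. The same count gives $\nu_J\leq\mu+1$, with equality only if $s$ is odd and $J_1$ is even. In that case $\mu=i/4$, so $i\geq4r-4$ and $k\geq12r-8$. This is the claim for $r\geq2$. For $r=1$ note that $\nu_J\geq1$ forces $i>J\geq1$.
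\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.3}]
Let $Z_r$ be the closed set of all $(x,y)$ with $x=t^3$ and
$$y\equiv t^{k_r}P+t^{l_r}Q\bmod K[[x]],\qquad P=\sum_{j<p}x^jP_j(\sigma),\quad Q=\sum_{j<p}x^jQ_j(\sigma),\quad\sigma=x^p,$$
where $P_j,Q_j\in K[[\sigma]]$ and all minors $P_iQ_j-P_jQ_i$ vanish modulo $\sigma^{r-1}$.

{\em Condition \eqref{eq.crit} describes $Z_r$.} Write $y=t^k(1+h)$. The terms of $h$ with exponents divisible by $p$ can be removed by a row operation over $K[[\sigma]]$ on the matrix $\binom{P_j}{Q_j}$, because $l_r-k_r\in\{p,-2p\}$. Afterwards $P$ and $Q$ have $x$-orders $(e_1-k_r)/3$ and $(e_2-l_r)/3$. These are incongruent modulo $p$, or one of them is infinite. So the ideal of minors has $\sigma$-order equal to the sum in \eqref{eq.crit}.

{\em The set $Z_r$ is irreducible.} This is a case of \cite[Theorem 3.1]{KS}, with the following short proof. Over $K[\sigma]/\sigma^{r-1}$, the matrices with vanishing minors and a unit entry form one orbit of the connected group $GL_2\times GL_p$. A matrix with vanishing minors and Smith form $\operatorname{diag}(\sigma^a,\sigma^b)$ deforms to this orbit by adding $\eps$ in position $(1,2)$.

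{\em The set $Z_r$ carries $r$ moduli.} Its general member has $k=\min(k_r,l_r)$, and the corresponding series $P$ or $Q$ is a unit. The vanishing of the minors then says that $h$ is a series in $t^p$ modulo $t^d$, where $d=w_1+3p(r-1)+3$. Put $J=(N-d)/3=i-p(r-1)-1$. If $i\geq i_r$, then $J\geq J_1$. Otherwise $p=2$, $w_1=4$, $i=4r-4$ and $J=J_1-1\geq i/4$. In both cases $V_J$ contains $t^w$ for all multiples $w\in F$ of $p$. So $h\bmod t^N$ is a general element of $V_J$, and $\nu_J=r$.

{\em The complement of $Z_r$ has $\nu<r$.} Let $h\bmod t^N$ lie in $V_J$ with $\nu_J\geq r$. Then $l-k\geq N-3J>w_1+3p(r-1)$. With Lemma \ref{lem.count} this gives \eqref{eq.crit}.

Near $\psi$, every branch has multiplicity $\leq2$ or is equivalent to a nearby branch with $x=t^3$. The theorem follows.
\end{proof}

\subsection{Semigroups with three generators}
Let $(n,m)=(2a,2b)$, where either $a=2$, $b$ is odd and $p\neq2$, or $(a,b)=(3,4)$ and $p\neq2,3$. The semigroup $\Gamma_0=\sg{a,b}$ has $\delta_0=(a-1)(b-1)/2$ gaps, and the largest is $\chi=ab-a-b$. For every $j\geq0$ at least one of $j+a$, $j+b$ lies in $\Gamma_0$. Both do exactly if $j\in\Gamma_0\cup\{\chi\}$.

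As in Section \ref{sec.meth}, all terms of positive even weight can be removed. So we let $V$ consist of the pairs $(t^{2a},t^{2b}U)$ with $U-1$ odd. Let $V_\ell$ be given by $U=1+\lambda t^\ell+\dots$ with $\lambda\neq0$. It has codimension $(\ell-1)/2$ and semigroup $\sg{2a,2b,2ab+\ell}$, and it lies in the closure of $V_{\ell'}$ for $\ell'\leq\ell$.

\begin{prop}\label{prop.three}
If $p\nmid\ell$, then $\nu(V_\ell)\leq\delta_0$. If $p\nmid\ell(2ab+\ell)$, then $\nu(V_\ell)\leq\delta_0-1$. If $p\mid\ell(2ab+\ell)$, then $V_\ell$ carries $\delta_0$ moduli.
\end{prop}
\begin{proof}
The description \eqref{eq.T} of $T$ applies to the orders $2a,2b$, with $\theta=DU/U$. So $T$ has elements of all even orders. For a monomial $M$ of weight $2\gamma$ it contains $M\theta$ and
\begin{equation}\label{eq.odd}
\begin{split}
M(y^a-x^b)/y&=a\lambda t^{\ell+2(\chi+a+\gamma)}+\dots,\\
M\big((2b+\theta)y^{a-1}/x-2bx^{b-1}/y\big)&=(2ab+\ell)\lambda t^{\ell+2(\chi+\gamma)}+\dots.
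\end{split}
\end{equation}
If $p\nmid\ell$, then $M\theta$ has order $\ell+2\gamma$. Counting the missing orders gives both upper bounds.

For the lower bound take $W=\ell+2J$, with $J=\chi+1$ if $p\mid\ell$ and $J=\chi$ otherwise. No odd element of $\Gamma$ is $\leq2b+W$. By Euler substitutions, the weights $2j\leq W$ with $J<j\in\Gamma_0$ are inert. If $2J$ is inert too, Lemma \ref{lem.low} gives
$$J+1-\#\{j\leq J\mid j\in\Gamma_0\cup\{\chi\}\}+1=\delta_0$$
moduli. For $p\mid\ell$, an Euler substitution shows that $2J$ is inert.

Let $p\mid2ab+\ell$ and $\varphi=t(1+\alpha t^{2\chi})$. All exponents in $\varphi^{2a}$ and $\varphi^{2b}$ lie in $2\Gamma_0$. Replace the corresponding powers of $t$ by monomials, in particular $t^{2(a+\chi)}$ by $y^{a-1}$ and $t^{2(b+\chi)}$ by $x^{b-1}$. The $W$-jet of $\psi\circ\varphi$ then differs from a left transform of $\psi$ by
$$\alpha\lambda\big(-2a(a-1)t^{2a+W},\ (2b+\ell)t^{2b+W}\big).$$
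Adding $(a-1)\alpha\lambda t^{W+1}$ to $\varphi$ turns this into $(0,(2ab+\ell)\alpha\lambda t^{2b+W})=0$.
\end{proof}

\subsection{Multiplicity 4}
Let $p\neq2$ and $m=4q+\rho$ with $\rho\in\{1,2,3\}$. Put $\eps=1$ if $p\mid m$, and $\eps=0$ otherwise.

\begin{prop}\label{prop.four}
The branches of type $(4,m)$ with a given semigroup have
\begin{enumerate}
\item $\nu\leq q-1$ if $\rho=1$, except that we only claim $\nu\leq q$ if $\eps=1$, $p\leq5$ and $m>9$;
\item $\nu\leq q$ if $\rho=2$, unless $\eps=1$, $p=3$ and $m>6$;
\item $\nu\leq q-1+\eps$ if $\rho=3$ and $p\neq3$, and $\nu\leq q+\eps$ if $\rho=p=3$.
\end{enumerate}
\end{prop}
\begin{proof}
For $i=1,2$ let $n_i=im-4+4\eps$ and $F_i=\{0\leq w<n_i\mid w\equiv im\bmod4\}$. Then $|F_1|=q-1+\eps$. For odd $m$ we have $F=F_1\cup F_2$, and we pass to the linear matrix $L$ of Proposition \ref{prop.N}.

For even $m$ we may assume $p\mid\ell$, by Proposition \ref{prop.three}. Write $U=1+\lambda t^\ell u$ with $u=1+\sum g_wt^w$ even, so that $\theta=\lambda t^\ell Du/U$. Consider $M\theta/\lambda$ and, if $\eps=1$, also $M\theta/(\lambda x)$. Reduce them by the elements \eqref{eq.T} of even order and by the elements \eqref{eq.odd} divided by $\lambda$, using the second line only if $\eps=0$. We get a weighted homogeneous polynomial matrix in $(\lambda,g)$, with columns $t^{\ell+w}$ for $w\in F_1\cup F_2$. Its linear part $L$ again has the entries $(w-\gamma)g_{w-\gamma}$, and Lemma \ref{lem.lin} applies. The $(\ell-1)/2$ missing orders below $\ell$ cancel against $\codim V_\ell$.

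In both cases let $\Theta_i$ be the part of $Du$ with exponents $\equiv im\bmod4$, and let $d_i=\min(\ord\Theta_i,n_i)$. The row space of $L$ contains the $K[[t^4]]$-module generated by $(\Theta_1,\Theta_2)$ and $(0,t^{m-4\eps}\Theta_1)$, taken modulo $(t^{n_1},0)$ and $(0,t^{n_2})$. These four vectors have a minor of order $n_1+d$, where
$$d=\min(d_2,\ 2d_1+4-8\eps)\ \text{ if }d_1<n_1,\qquad d=d_2\ \text{ if }d_1=n_1.$$
So the corank is at most $|F_1|+\#\{w\in F_2\mid w<d\}$, and at most $|F_1|-1$ if $d=-2$. The stratum with given $d_1,d_2$ has codimension $\sum_i\#\{w\in F_i\mid w<d_i,\ p\nmid w\}$. Its contribution to $e$ is therefore at most
$$|F_1|+|E|-|O|,\qquad E=\{w\in F_2\mid w<d,\ p\mid w\},\quad O=\{w\in F_1\mid w<d_1,\ p\nmid w\}.$$

Each $w\in E$ is $\leq2d_1$. Send it to the one of $w/2-2$ and $w/2-4$ that is $\equiv m\bmod4$. This map is injective. It lands in $O$, except for $w=0$ (if $\rho=2$) and $w=6$ (if $\rho=p=3$). All claims follow, apart from a gain of one for $\eps=1$ and $\rho\leq2$.

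So let $\eps=1$ and $\rho\leq2$. If $d_1=\rho$, then $d=2\rho-4$, which gives the gain. If $d_1>\rho$, then $\rho\in O$. It is not in the image of $E$, unless $E$ contains $w$ with $(p,\rho,w)$ equal to $(3,1,6)$, $(5,1,10)$ or $(3,2,12)$. As $w\leq2m-4$, this does not happen for $m=5,6$. For $m=9$ it requires $d_1=9$, and then $O=\{1,5\}$ and $E=\{6\}$.
\end{proof}

\begin{lem}\label{lem.p5}
Let $p=5$, $m\equiv5\bmod20$ and $m>5$. Then $\{g_1=g_2=g_6=0\}$ carries $q$ moduli, and its complement in $V$ has $\nu\leq q-1$.
\end{lem}
\begin{proof}
The complement is $S_1\cup S_2\cup S_6$. We have $N_1=\{2,6,\dots,m-7\}$ and $N_2=N_6=\{5,9,\dots,m-4\}$, each with $q-1$ elements.

For the lower bound take $W=m+1$ and $\kappa=3$. Lemma \ref{lem.low} gives $q-5+s$ moduli. Since $u$ is a series in $t^5$ modulo $t^9$, Euler substitutions show that $m-5$, $m-1$ and $m$ are inert. The one of weight $m-9$ changes the $W$-jet of $y$ by a multiple of $t^{2m}\equiv y^2$, so $m-9$ is inert too. Finally, the substitution with $\varphi^4=x+4\alpha y$ fixes the $W$-jet of $y$, so $m-4$ is inert. Thus $s\geq5$.
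\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.4}]
The lower bounds follow from Corollary \ref{cor.low}, Proposition \ref{prop.three} and Lemma \ref{lem.p5}. Here we use that for $\rho=3$ the branch deforms to the general member of $X_{4,m-1}$, whose semigroup is $\sg{4,m-1,2m-1}$.

Nearby branches of type $(3,k)$ have $k\leq6q+8$, and $k<13$ if $q=1$. Since $k_q\geq\max(14,18q-7)$, their modality is less than $q$. Nearby branches of type $(4,m')$ have $m'\leq m$. They contribute at most $q$ moduli, and at most $q-1$ if $m'<4q$.

It remains to see that $q$ moduli do not occur nearby outside the three listed cases. For $m'=m$ this follows from the bounds above, since $\ell$ cannot increase nearby. For $4q<m'<m$ normalize $x=t^4$ in the family. The coefficient $y_m$ stays non-zero. So a neighbour with $m'=4q+2$ has $\ell=1$, and one with $m'=4q+1$ has $(g_1,g_2)\neq0$. Propositions \ref{prop.three} and \ref{prop.four} and Lemma \ref{lem.p5} finish the proof.
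\end{proof}

\subsection{Multiplicities 5 and 6}

\begin{prop}\label{prop.five}
Let $p\neq2,3$. The branches with a semigroup in Table \ref{tab.N} have $\nu\leq r$.
\end{prop}
\begin{proof}
The table lists every $N_\ell$ with more than $r$ elements, and $\ni$ indicates monomials that occur in $\bar Q_w$. If $|N_\ell|=r+1$, it exhibits a non-zero $\bar Q_w$, so $\kappa_\ell\geq1$. If $|N_\ell|=r+2$, it exhibits two coprime ones, so $\kappa_\ell\geq2$. Apply Proposition \ref{prop.N}.

As an example take $\sg{5,7}$, $p=7$ and $\ell=1$, where $\Delta=\{0,2,5,7,9,10,\dots\}$. The equations $Q_1=Q_6=0$ give $z_0=0$ and $z_5=-z_2\theta_4$. Hence $\bar Q_4=z_2\theta_2$ and $\bar Q_9=z_7\theta_2-z_2\theta_4^2$.
\end{proof}

\begin{table}[h!]\footnotesize
\caption{Data for Proposition \ref{prop.five}}\label{tab.N}
\begin{tabular}{|l|l|l|c|l|l|}\hline
$\Gamma$&$p$&$F$&$r$&Large $N_\ell$&Equations\\\hline
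$\sg{5,6}$&$\neq5$&$2,3,8$&1&&\\
$\sg{5,7}$&$\neq5,7$&$1,4,6,11$&1&&\\
$\sg{5,8}$&$\neq5$&$1,4,6,9,14$&1&&\\
$\sg{5,9}$&$\neq5$&$2,3,7,8,12,17$&2&&\\
$\sg{6,7}$&$\neq7$&$2,3,4,9,10,16$&2&$N_2=\{3,4,10\}$&$\bar Q_{10}\ni z_6\theta_4$\\\hline
$\sg{5,7}$&7&$1,2,4,6,9,11,16$&1&$N_1=\{2,4,9\}$&$\bar Q_4=z_2\theta_2$; $\bar Q_9\ni z_7\theta_2,z_2\theta_4^2$\\
$\sg{6,7}$&7&$1,2,3,4,8,9,$&2&$N_1=\{3,4,10\}$&$\bar Q_{10}\ni z_6\theta_4$\\
&&$10,15,16,22$&&$N_4=\{8,9,15\}$&$\bar Q_9=z_1\theta_8$\\\hline
$\sg{5,6}$&5&$2,3,4,8,9,14$&2&$N_2=\{3,4,9\}$&$\bar Q_9\ni z_5\theta_4$\\
$\sg{5,7}$&5&$1,3,4,6,8,11,13,18$&2&$N_4=\{6,8,13\}$&$\bar Q_{13}\ni z_5\theta_8$\\
$\sg{5,8}$&5&$1,2,4,6,7,9,$&2&$N_1=\{2,4,7,12\}$&$\bar Q_4=z_2\theta_2$; $\bar Q_{12}\ni z_{10}\theta_2,z_2\theta_4^3$\\
&&$12,14,17,22$&&$N_6=\{7,9,12,17\}$&$\bar Q_9=z_2\theta_7$; $\bar Q_{17}\ni z_5\theta_{12}$\\
$\sg{5,9}$&5&$1,2,3,6,7,8,11,$&2&$N_3=\{6,7,11,16\}$&$\bar Q_7=z_1\theta_6$; $\bar Q_{16}\ni z_{10}\theta_6,z_1\theta_7^3$\\
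&&$12,16,17,21,26$&&$N_8=\{11,12,16,21\}$&$\bar Q_{12}=z_1\theta_{11}$; $\bar Q_{21}\ni z_5\theta_{16}$\\\hline
\end{tabular}
\end{table}

\section{Classification in characteristic $2,3$}

\subsection{Characteristic 2}
Here $Dh$ is the odd part of $h$, and the even series are the squares. Put $I_j=R\cap t^jK[[t]]$.

\begin{lem}\label{lem.2a}
The branches of type $(4,m)$ with $x_5\neq0$ have $\nu\leq1$ for $m=6,7,11$. They have $\nu\leq2$ for $m=9$, and for $m=10$ if $y_{11}\neq0$.
\end{lem}
\begin{proof}
The substitution $t\mapsto t(1+\alpha t^j)$ changes $x$ by $\alpha x_5t^{5+j}+\dots$. So we may take for $V$ the transversal family $x=t^4+t^5$, $y=t^m+\sum_{j>m,\,j\notin\Gamma}y_jt^j$. Then $c$ is at most the number of integers $\geq m$ that are not orders of the $R$-module $T=I_m+I_5y'$, where $y'=Dy/t^5$.

{\bf Case $m=7,11$.} The gaps above $m$ are $9,10,13,17$, respectively $13,14,17,18,21,25,29$. As $\ord y'=m-5$, we get $c=0$, respectively $c\leq1$.

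{\bf Case $m=6$.} The gaps are $7,9,11,15$. If $y_7\neq0$, then $yy'+y_7x^2$ has order $9$, so $9$ and $15$ are orders of $T$. Moreover $x^2y'+y_7xy=y_7(1+y_7)t^{11}+\dots$. If $y_7=0\neq y_9$, then $y(y'+y_9x)$ gives the orders $11$ and $15$. So $c\leq1$ generically, and $c\leq2$ outside $\{y_7=y_9=0\}$.

On this set of codimension two, replace $x$ by $x+\alpha y$. In the new parameter, $y$ acquires the terms $\alpha^2t^8+\alpha^4t^{10}$ modulo $t^{12}$. Removing them with $x^2$ and $xy$ adds $\alpha^2+\alpha^4$ to $y_{11}$. Hence $c\leq3$ there.

{\bf Case $m=9$.} The gaps are $10,11,14,15,19,23$. The series $z=y'+x$ has order $5$, so $14$ and $23$ are orders of $T$. We have $\sigma:=xz+y=\sigma_{10}t^{10}+\sigma_{14}t^{14}+O(t^{18})$, with $\sigma_{10}=1+y_{10}+y_{11}$ and $\sigma_{14}=y_{14}+y_{15}$. The module $T$ contains
$$x\sigma+\sigma_{10}yz=\sigma_{10}^2t^{15}+\dots,\qquad\text{and if }\sigma_{10}=0,\qquad x\sigma+\sigma_{14}y^2=\sigma_{14}t^{19}+\dots.$$
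So $c\leq2,3,4$ in codimension $0,1,2$.

{\bf Case $m=10$, $y_{11}\neq0$.} The gaps are $11,13,15,17,19,23,27$. The element $yy'+y_{11}x^4$ gives the orders $17$ and $27$. Since $x^2y'+y_{11}xy=y_{11}(1+y_{11})t^{15}+\dots$, we have $c\leq2$ if $y_{11}\neq1$. If $y_{11}=1$, put $\sigma=xy'+y=y_{13}t^{12}+y_{15}t^{14}+y_{17}t^{16}+y_{19}t^{18}+\dots$. Then $T$ contains
\begin{align*}
x\sigma+y_{13}yy'+(y_{15}+y_{13}^2)x^2y&=y_{13}^2t^{19}+\dots,\\
x\big(\sigma+y_{15}xy+(y_{15}+y_{17})x^4+y_{19}x^2y\big)&=(y_{19}+y_{15}^2)t^{23}+\dots\qquad(\text{if }y_{13}=0).
\end{align*}
So $c\leq3,4,5$ in codimension $1,2,3$. In all cases Lemma \ref{lem.up} gives the claim.
\end{proof}

\begin{lem}\label{lem.2b}
The branches with $\ord x=4$, $\ord y\geq6$, $x_5=0$ and $x_7y_9\neq x_9y_7$ have $\nu\leq2$.
\end{lem}
\begin{proof}
Take $V=X=\{\ord x=4,\ \ord y\geq6\}$ and $H=H_{4,6}$. We have $m\in\{6,7,9\}$, and the pencil spanned by $Dx,Dy$ has the orders $7$ and $9$. The map $(\xi,\eta)\mapsto\xi Dy+\eta Dx$ identifies $t^7K[[t]]^2$, modulo the right action, with $t^{14}K[[t]]$. Let $c_0$ be the colength of $T=I_7Dx+I_7Dy$ in $t^{14}K[[t]]$. Counting the terms of order $<7$ gives $c\leq1+c_0$ for $m=6$, and $c\leq3+c_0$ otherwise.

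For $m=7$ (codimension $2$) and $m=9$ (codimension $3$), comparing orders gives $c_0\leq1$. Let $m=6$. Then $I_7$ contains squares of orders $8,12,16,\dots$, so $T$ contains all odd series of order $\geq15$. Hence it contains $Dh\,Dx$ and $Dh\,Dy$ for $h\in I_7$. Taking for $h$ such squares times linear forms in $x,y$ gives all even orders $\geq22$. Finally
$$D(xy)=x_4y_7t^{11}+(x_4y_9+x_6y_7+x_7y_6)t^{13}+\dots.$$
So $c\leq3,4,5$ in codimension $1,2,3$.
\end{proof}

\begin{lem}\label{lem.2c}
\begin{enumerate}
\item The set $\{\ord x\geq4,\ \ord y\geq6,\ x_5=0\}$ carries two moduli. Its subset $\{x_7y_9=x_9y_7\}$ carries three.
\item The set $\{\ord x\geq4,\ \ord y\geq8,\ y_9=y_{11}=0\}$ carries three moduli.
\end{enumerate}
\end{lem}
\begin{proof}
All three sets are irreducible.

(1) A general member of either set can be reduced to
$$x=t^4+x_6t^6+x_9t^9+x_{11}t^{11}+x_{13}t^{13}+O(t^{14}),\qquad y=t^6+t^7+O(t^{10}),$$
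with $x_9=0$ on the subset. Let $\psi^*\circ\varphi$ be left equivalent to $\psi$, both of this form. The terms $t^6,t^7,t^9$ of $y$ give $\varphi=t(1+\varphi_1t+\varphi_2t^2+\dots)$ with $\varphi_2=\varphi_1^2$. Modulo $t^{14}$ we have $x^*\circ\varphi=x+u_1y+u_2x^2+u_3xy+u_4t^{12}$. The term $t^7$ gives $u_1=0$, so $x_6$ and $x_9$ are invariants.

If $x_9=0$, the term $t^{10}$ gives $u_3=x_6(\varphi_2+\varphi_1^2)^2=0$. The coefficient of $t^{13}$ in $\varphi^{11}$ is $\varphi_2+\varphi_1^2=0$. So $x_{11}$ and $x_{13}$ are invariants as well.

(2) A general member reduces to $x=t^4+t^5$, $y=t^{10}+y_{13}t^{13}+y_{15}t^{15}+y_{17}t^{17}+O(t^{18})$. From $x\circ\varphi\in R$ we get $\varphi=t(1+\varphi_3t^3+O(t^5))$. Hence $y^*\circ\varphi-y^*$ is a multiple of $t^{16}$ modulo $t^{18}$. On the other hand, $y^*\circ\varphi\equiv y+u_1x^3+u_2xy+u_3t^{16}$. The terms $t^{12}$ and $t^{14}$ give $u_1=u_2=0$. So $y_{13},y_{15},y_{17}$ are invariants.
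\end{proof}

\begin{lem}\label{lem.2d}
We have $\nu\leq1$ for $\sg{4,5}$, for $\sg{5,6}$, and for $\sg{5,7}$ with $g_1\neq0$. We have $\nu\leq2$ for $\sg{5,7}$, for $\sg{5,9}$, and for $\sg{5,8}$ with $(g_1,g_3)\neq0$. For $\sg{5,7}$ the set $\{g_1=0\}$ carries two moduli.
\end{lem}
\begin{proof}
We use Proposition \ref{prop.N}. For $\sg{4,5}$ we have $F=\{2,3,7\}$, and every $N_\ell$ is $\{2\}$. For $\sg{5,8}$ we have $F=\{1,3,4,6,9,11,14,19\}$, $N_1=\{3\}$ and $N_3=\{4,9\}$.

For $\sg{5,7}$ we have $N_1=\{4\}$ and $N_{11}=N_\infty=\{4,6\}$. If $g_1=0$ and $W=11$, Euler substitutions show that $5,7,10$ are inert. Lemma \ref{lem.low} gives two moduli.

For $\sg{5,6}$ we have $F=\{1,2,3,7,8,13\}$ and $N_1=\{3\}$. If $g_1=0$, then $x\mapsto x+\alpha y$ adds $\alpha^2$ to $g_2$, so we may assume $g_2=0$. Euler substitutions remove $g_8,g_{13}$ if $g_3\neq0$, and $g_{13}$ if $g_3=0\neq g_7$. At most two coefficients remain, and $K^*$ acts on them.

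For $\sg{5,9}$ we have $N_3=\{2,7\}$ and $N_7=\{2,8\}$. The remaining locus has the coordinates $g_2,g_8,g_{12},g_{17}$. The Euler substitution of weight $5$ adds $\alpha^2g_2$ to $g_{12}$. With $K^*$, this gives $\dim(Hv\cap V)\geq2$ if $g_2\neq0$, and $\dim(Hv\cap V)\geq1$ if $g\neq0$. Hence $e\leq2$.
\end{proof}

\subsection{Characteristic 3}

\begin{prop}\label{prop.33}
Let $p=3$ and $\Gamma=\sg{3,k}$. In the notation \eqref{eq.inv}, the modality is
\begin{enumerate}
\item $\geq1$ if and only if $k\geq7$;
\item $\geq2$ if and only if $k\geq13$ and $\alpha\geq6$;
\item $\geq3$ if and only if $\alpha\geq9$ and either $k\geq16$, $\ell\geq4$ or $k\geq22$, $\omega\geq21$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f=y^3+Ay^2+By+C$. In the basis $1,y,y^2$ of $R$ over $K[[x]]$ we have
\begin{gather*}
f_y=(B,-A,0),\qquad yf_y=(0,B,-A),\qquad y^2f_y=(AC,AB,B+A^2),\\
f_x=(C',B',A'),\qquad yf_x=(-A'C,\ C'-A'B,\ B'-AA').
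\end{gather*}
Thus $\Omega=\det(f_y,yf_y,f_x)$.

{\bf Step 1: the conditions are closed among branches of multiplicity three.} We have $A=-\tr y$, and the trace vanishes on $K[[x]]$. Write $\dot x=dx/dt$. The pair $(f_y,-f_x)$ is $(\dot x,\dot y)$ times a series of order $2\delta=2k-2$. Hence $\ord_t\dot x=\ell+2$, and $\omega=\ord_x\det(\dot x,y\dot x,\dot y)$ in the basis $1,t,t^2$. So $k,\alpha,\ell,\omega$ are upper semicontinuous, and they are unchanged by adding a series in $x$ to $y$.

{\bf Step 2: upper bounds.} Let $E$ be the space of all such $f$ with given $k$, so that $\alpha>k/3$ and $\beta>2k/3$. The left part of $H_{3,k}$ acts on it through Weierstrass preparation. We use Lemma \ref{lem.up} with $V=X=E$. As $c$ is bounded, we may ignore $A=0$ and $B=0$.

Consider the stratum with given $\alpha,\beta$, and let $c'$ be $c$ minus its codimension. Put $w=3\beta-2k$ and $h=3\alpha-k-w$. Both are $\equiv k\bmod3$, and $3\alpha=h+w+k$. If three tangent vectors to the orbit have a determinant of order $o$, then $c'\leq o-k-\alpha-\beta$. We use
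\begin{align*}
\det(x^{\lceil k/3\rceil}f_y,yf_y,xf_x)&=x^{\lceil k/3\rceil+1}\Omega,\\
\det(yf_y,xf_x,yf_x)&=-xC'(BB'+AC')+O(x^{2\alpha+\beta+k-1}),\\
\det(yf_y,xf_x,y^2f_y)&=-xB^2C'+O(x^{2\alpha+\beta+k}).
\end{align*}
Suppose that an irreducible subset of the stratum, on which $c$ is constant, has $e\geq r\in\{1,2,3\}$. We show that it satisfies condition $(r)$.

If $h<w$, the terms $A^2C'$ and $AC'$ dominate, and $c'\leq\min(\lceil h/3\rceil,(k-w)/3-1)$. So $h\geq3r-2$, $w\geq3r+1$, $k\geq6r+4$ and $\alpha\geq4r+1$. This implies $(r)$.

Let $h\geq w$. Write $A=x^\alpha\sum A_jx^j$, and let $B_0,C_0$ be the leading coefficients of $B,C$. Put $\tau=kA_0C_0$ if $h=w$, and $\tau=0$ otherwise. The last two determinants give
\begin{equation}\label{eq.I}
c'\leq(k-h)/3,\quad\text{with equality only if }\beta B_0^2+\tau=0 .
\end{equation}
For $h=w$ equality requires codimension $\geq1$. So $k\geq w+3+3r$ in any case, which settles $r=1$.

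Write $\Omega=x^{\alpha+2\beta-1}\sum\Omega_jx^j$. By the first determinant, $c'\geq\lceil w/3\rceil+i$ forces $\Omega_0=\dots=\Omega_{i-1}=0$. We have $\Omega_0=A_0((\alpha+\beta)B_0^2+\tau)$. If this vanishes, then for $j\geq1$ the coefficient $\Omega_j$ is $(j-\alpha-\beta)B_0^2A_j$ plus terms in $B$, $C$ and $A_0,\dots,A_{j-1}$. So each equation $\Omega_j=0$ with $j\not\equiv\alpha+\beta\bmod3$ raises the codimension.

Let $w\geq4$. Then $k\geq7+3r$ and $\alpha\geq5+r$. This gives $(r)$, unless $r=3$ and $(k,\alpha,\beta)=(16,8,12)$. In that case $c'\leq3$ by \eqref{eq.I}, with equality only in codimension $\geq1$, so $e\leq2$.

Let $w\leq2$ and $r\geq2$. Then at least $r-1$ of the equations $\Omega_j=0$ have $j\equiv\alpha+\beta$. Let $j_0\in\{0,1,2\}$ be this residue and put $j=j_0+3(r-2)$. We get $c'\geq j+2$ and $\Omega_0=\dots=\Omega_j=0$. Now $\beta B_0^2+\tau=-\alpha B_0^2$, so \eqref{eq.I} gives
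$$k\geq h+3j+6,\quad\text{with equality only if }3\mid\alpha .$$
There are three possibilities. We may have $h=w=1$, $j_0=2$, or $h=w=2$, $j_0=1$. If $h>w$, then $\Omega_0=0$ forces $j_0=0$, so $(w,h)=(1,4)$ or $h\geq8$. In each case $\alpha\geq(2h+w)/3+j+2\geq3r-1$, and equality is impossible. Thus $\alpha\geq3r$. We also get $k\geq9r-5$, from $k=3\alpha-h-w$ if $h+w\leq5$, and from the displayed inequality if $h\geq8$. For $r=3$, finally, $\omega\geq\alpha+(2\beta-k)+j+1\geq9+8+4=21$.

{\bf Step 3: moduli.} We claim that the stratum $(k,\alpha,\beta)=(13,6,9)$ carries two moduli, and that $(16,9,12)$ and $(22,9,15)\cap\{\omega\geq21\}$ carry three. In all cases $3\mid\beta$, and $I:=\beta-\alpha=k-1-\beta$ equals $3,3,6$ respectively. A left transformation in $H_{3,k}$ is a product of transformations
$$(x+yP(x,y),\ y+y^2Q(x,y))\qquad\text{and}\qquad(\varphi(x),\ u(x)y+z(x)),\quad\ord z>k/3 .$$
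The first changes $f$ into $C+(B+O(x^{k-1}))y+(A+O(x^\beta))y^2+(1+O(x^I))y^3+\dots$. After Weierstrass preparation, it multiplies $A,B,C$ by factors $\equiv1\bmod x^I$.

Put $\eta=B/A^2$ and $\xi=C/A^3$. They are not changed by $u$. The translation by $z=A\zeta$ adds $-\zeta$ to $\eta$, and $\eta\zeta+\zeta^2+\zeta^3$ to $\xi$. It fixes $G=\xi+\eta^3-\eta^2$, and $G'=\Omega/A^5$. Write $\varphi=x(\varphi_0+\varphi_1x+\dots)$, and use subscripts for Laurent coefficients.
\begin{itemize}
\item For $(13,6,9)$, only $\varphi_0$ acts on $\eta_{-3},\eta_{-2},\xi_{-5}$.
\item For $(16,9,12)$, only $\varphi_0,\varphi_1$ act on $\eta_{-6},\eta_{-5},\eta_{-4},\xi_{-11},\xi_{-10}$.
\item For $(22,9,15)$, the polar part of $G$ is changed only by $\varphi$. The condition $\omega\geq21$ means $G_{-5}=G_{-4}=0$. Then only $\varphi_0,\varphi_1$ act on the remaining polar coefficients $G_{-9},G_{-6},G_{-3},G_{-2},G_{-1}$.
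\end{itemize}
The listed coefficients are algebraically independent on the respective sets, so the claim follows.

{\bf Step 4: deformations.} We show that each branch satisfying (2) or (3) deforms to a corresponding set of Step 3. Deformations inside $E$ lift to parameterizations, by Hensel's lemma on a toric resolution. So we may assume $\ell<\infty$. The different has exponent $\ell+2$, hence
$$\tr(t^jK[[t]])=x^{\lfloor(j+\ell+2)/3\rfloor}K[[x]].$$
For $(k_0,\alpha_0)=(13,6)$, $(16,9)$ or $(22,9)$ let $L=\{y\in t^{k_0}K[[t]]\mid\ord\tr y\geq\alpha_0\}$.

If $\ell\equiv2\bmod3$, the deformation $x+\eps t^{\ell+2}$ lowers $\ell$ by one and does not change $\tr(t^{k_0}K[[t]])$. So the spaces $L$ form a vector bundle along it. If $\ell\equiv1$, then $t^{k_0}K[[t]]$ and $t^{k_0+1}K[[t]]$ have the same trace, so $L$ has an element of order $k_0$. For the first two pairs we therefore deform to $k=k_0$, and then inside $E$ to the required stratum.

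There remains the case $k\geq22$, $\alpha\geq9$, $\omega\geq21$, $\ell\leq2$. Let $x_3=1$ and $v=t^3-x$, which has order $\ell+3$. Comparing orders shows that $x^6v$ and $x^{7-\ell}v^2$ generate $L$ modulo $K[[x]]$. So
$$y\equiv x^6(Pt^3+Qt^6),\qquad P=\sum P_jx^j\in K[[x]],\quad Q=\sum Q_jx^j\in x^{1-\ell}K[[x]].$$
The norm of $\dot x$ and $\det(1,t^3,t^6)$ both have order $\ell+2$. Step 1 gives $\omega=16+2\ell+\ord(PQ'-QP')$.

For $\ell=1$, the condition $\omega\geq21$ says that $(P_0,P_1,P_2)$ and $(Q_0,Q_1,Q_2)$ are linearly dependent. This defines an irreducible set $Z$ whose general member lies in the third set of Step 3. It contains every $y\equiv x^6\tilde P(x)z^3\bmod x^3L+K[[x]]$ with $z\in K[[t]]$.

For $\ell=2$, the condition is $P_0Q_{-1}=P_1Q_{-1}=P_0Q_1-P_1Q_0=0$. Put $x_\eps=x+\eps t^4$. Terms in $x^3L+K[[x]]$ extend along this deformation, so we ignore them. If $(P_0,P_1)\neq0$, then $y\equiv x^6Pz^3$ for some $z$, and the same formula deforms $\psi$ to $Z$.

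The general member of the linear space $P_0=P_1=0$ is $y\equiv x^6\tilde P(x)z^3/x$ with $\tilde P=xQ$ and $z=t^2+\mu xt$. Over $K[[\eps]]$ the series $\dot x_\eps/t^3$ has a zero $t_1\neq0$, and $x_\eps-x_\eps(t_1)$ is a unit times $(t-t_1)^2(t-t_2)$ for some $t_2$. Put $z_\eps=(t-t_1)(t-t_2)z/t^2$. Then
$$x_\eps^6\,\tilde P(x_\eps)\,z_\eps^3/(x_\eps-x_\eps(t_1))\in K[[\eps,t]]$$
deforms $y$. Its generic fibre lies in $Z$, because $x_\eps(t_1)\neq0$.
\end{proof}

\begin{lem}\label{lem.49}
For $p=3$, a branch with semigroup $\sg{4,9}$ deforms to the set (2) of Proposition \ref{prop.33} if and only if $g_1=g_2=g_5=0$.
\end{lem}
\begin{proof}
In a family over $K[[s]]$ with generic multiplicity three, $\dot x$ is $t^3$ times a unit. So we can normalize $x=\eps t^3+t^4$. Then $x^2$ has degree $8$ and $x^3=\eps^3t^9+t^{12}$. Thus $k\geq13$ means $y\equiv cx+dx^2+y_9t^9\bmod t^{12}$, which forces $y_{10}=y_{11}=0$. In that case the coefficient of $x^5$ in $\tr y$ is
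$$\operatorname{Res}\frac{(y-cx-dx^2)\,dt}{t^{15}(\eps^3+t^3)^2}=\frac{y_{14}}{\eps^6}.$$
So the condition is necessary. If it holds, $(t^4+\eps t^3,y)$ is the required deformation.
\end{proof}

\begin{lem}\label{lem.35}
Let $p=3$.
\begin{enumerate}
\item The semigroups $\sg{5,6}$ and $\sg{5,7}$ have $\nu\leq1$.
\item The semigroup $\sg{5,8}$ has $\nu\leq2$. The set $\{g_1=g_4=0\}$ carries two moduli, and its complement has $\nu\leq1$.
\item For $\sg{5,9}$ the set $\{g_4=g_2^2\}$ carries three moduli, and its complement has $\nu\leq2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $\sg{5,6}$ all $N_\ell$ lie in $\{3\}$. For $\sg{5,7}$ they are $\{4\}$ or $\{6\}$.

(2) We have $N_1=\{4\}$, $N_4=\{6\}$ and $N_{14}=N_\infty=\{6,9\}$. If $g_1=g_4=0$ and $W=14$, Euler substitutions show that $5,8,10,13$ are inert. Lemma \ref{lem.low} gives two moduli.

(3) Here $F=\{2,3,4,7,8,12,13,17,22\}$. The sets with more than two elements are $N_2=\{3,4,8,13\}$, $N_4=\{3,7,12\}$ and $N_7=\{3,8,13\}$. For $\ell=4$ we have $\bar Q_{12}\ni z_5\theta_7$, and for $\ell=7$ we have $\bar Q_{13}=-z_4\theta_8^2$. So $e(\{g_2=0\})\leq2$. The module $yT$ contains $yDy/x-2g_2x^3=(g_4-g_2^2)t^{17}+\dots$. If $g_4\neq g_2^2$, this removes $8$ and $13$ from $N_2$, and the upper bound follows.

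A general member of $\{g_4=g_2^2\}$ reduces to $g_2=g_4=1$, $g_7=0$. Up to $t\mapsto-t$, an equivalence between two such branches is given by $\varphi=t(1+\eps)$ with $\varphi^5\in R$. So $\ord\eps\geq4$, and
\begin{align*}
2\eps+\eps^2&\equiv\alpha t^4u+\alpha_5t^5+\alpha_9t^9u+\alpha_{10}t^{10}&&\bmod t^{12},\\
u^*(\varphi)&\equiv u^*+(2\eps+\eps^2)t^2+\eps t^4+2g_8^*\eps t^8&&\bmod t^{14},\\
u^*(\varphi)&\equiv u+v_1t+v_5t^5u+v_6t^6+v_9t^9u^2+v_{10}t^{10}u+v_{11}t^{11}&&\bmod t^{14}.
\end{align*}
The last line expresses $y^*\circ\varphi\in R$. The terms $t,t^5,t^7$ give $v_1=v_5=\alpha_5=0$. Now $\eps\equiv-\alpha t^4u+\alpha^2t^8-\alpha_9t^9\bmod t^{10}$. So $u^*(\varphi)-u^*$ is $\alpha t^6(1-t^2)u$ plus multiples of $t^{11}$ and $t^{12}$, and it has no terms $t^8,t^{10},t^{13}$. Hence $v_{10}=0$. As $u^2$ has no term $t^4$, the coefficients $g_3,g_8,g_{13}$ are invariants.
\end{proof}

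\section{Non-bimodal parameterizations and end of the proof}

\begin{prop}\label{prop.non}
Every branch of multiplicity $\geq4$ to which Tables \ref{tab.5}--\ref{tab.2} assign no value has modality $\geq3$.
\end{prop}
\begin{proof}
Corollary \ref{cor.low} covers $n\geq7$, and the types $(4,m)$ with $m\geq17$, $(5,m)$ with $m\geq11$ and $(6,m)$ with $m\geq9$. For $p=2,3$ it covers all $n\geq6$.

For $p\neq2,3$ the remaining cases follow from Theorem \ref{thm.4} and Proposition \ref{prop.three}. For $p=3$ use Corollary \ref{cor.low} for $\sg{4,15}$, Proposition \ref{prop.three} with $\ell=3$ for type $(4,14)$, and Lemma \ref{lem.35} for $\sg{5,9}$. For $p=2$ all remaining branches lie in one of the two sets of Lemma \ref{lem.2c} that carry three moduli.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Multiplicity three is settled by Theorem \ref{thm.3} and Proposition \ref{prop.33}. For the other entries we give the lower bound, and then bound $\nu$ on the nearby branches. We use Lemma \ref{lem.adj} throughout, in particular in the form $(n'-1)(m'-1)\leq2\delta$.

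{\bf Case $p\neq2,3$.} Multiplicity four is Theorem \ref{thm.4}. For $n=5,6$ the lower bounds are in Corollary \ref{cor.low}. Nearby branches of multiplicity $5$ or $6$ are again in the table, with no larger value. They are bounded by Propositions \ref{prop.five} and \ref{prop.three}. Those of multiplicity $4$ have $m'\leq11$, and $m'\leq9$ if $n=5$, $m\leq8$. By Theorem \ref{thm.4} their modality is at most $2$, respectively $1$. Those of multiplicity $3$ have $m'\leq22$ and are at most unimodal.

{\bf Case $p=3$.} If $n\geq4$ and $m\geq6$, then $(x+\eps t^3,y)$ has type $(3,k)$ with $k\geq7$, so $\psi$ is not simple. Branches of type $(4,m)$ with $m\geq10$ deform to the semigroup $\sg{4,10,21}$, which carries two moduli by Proposition \ref{prop.three}. The other lower bounds are in Corollary \ref{cor.low} and Lemmas \ref{lem.49} and \ref{lem.35}.

Nearby branches of multiplicity $4$ or $5$ are bounded as required by Propositions \ref{prop.three} and \ref{prop.four} and Lemma \ref{lem.35}. Here the restrictions on $m'$ for $n=5$ are as in the first case. Nearby branches of multiplicity three have $\ell\leq2$, since $\ord Dx\leq5$. They have $k\leq21$, by Lemma \ref{lem.adj}(2) if $n=4$, $m\leq11$, and by $\delta\leq20$ otherwise. So they are at most bimodal. Near the entries with value $1$ they are at most unimodal, by Lemma \ref{lem.adj}(2),(5) and Lemma \ref{lem.49}. Near $\sg{4,5}$ they are simple.

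{\bf Case $p=2$.} The lower bounds are in Corollary \ref{cor.low} and Lemmas \ref{lem.2c} and \ref{lem.2d}. For type $(5,8)$ we use that $(x+\eps t^4,y)$ has type $(4,m')$ with $m'\geq9$.

Nearby branches of multiplicity three have $k\leq20$, and $k\leq14$ near the entries with value $1$. By Theorem \ref{thm.3} their modality is at most $2$, respectively $1$. By Lemmas \ref{lem.2a}, \ref{lem.2b} and \ref{lem.2d}, it remains to see that nearby branches of multiplicity $4$ or $5$ are in Table \ref{tab.2}, with no larger value.

For the entries with $x_5=0$ this holds because $x_7y_9\neq x_9y_7$ is an open condition. Near the other entries, branches of multiplicity four have $m'=5$ or $x_5\neq0$. They have $m'\leq11$, and $m'\leq7$ if $m\leq7$, by Lemma \ref{lem.adj}(1) with $N=8$.

We must finally exclude neighbours of type $(4,10)$ with $y_{11}=0$, and of type $(5,8)$ with $g_1=g_3=0$. Both have coordinates with $\ord y\geq8$ and $\ord Dy\geq13$. Then $\ord Dh\geq13$ for all $h\in(x,y)^2$. So $Dx$ and $Dy$ are linearly dependent modulo $t^{13}$ in any coordinates, and this is a closed condition. It fails for the entries of type $(4,10)$, $(4,11)$, $(5,8)$ and $(5,9)$, and no other entry has neighbours of these two types.
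\end{proof}

\end{document}
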